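# A short proof that quantum spherical functions of type $\chi$ are Macdonald–Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meereboer showed that the spherical functions attached to the characters $\chi^l$ of a Hermitian quantum symmetric pair are Macdonald–Koornwinder polynomials, up to a common factor, in all reduced types and in type $\mathsf{AIII_a}$. We give a short derivation of this theorem from the zonal case. It uses $|l|$ zeros of a single spherical function and the highest weights of two tensor products. We also correct two of the parameters in type $\mathsf{AIII_a}$.

## 1. Introduction and overview

By a theorem of Letzter [Let04], the zonal spherical functions of a quantum symmetric pair with reduced restricted root system are Macdonald polynomials. On quantum Grassmannians they are Koornwinder polynomials, by Noumi, Dijkhuizen and Sugitani [NDS97]. A pair of Hermitian type also carries characters $\chi^l$, $l\in\mathbb Z$, each with its own spherical functions. These were identified in rank one (see [Koe96]) and, through a radial part, in type $\mathsf{AIII_b}$ [OS05].

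Meereboer [Mee25, Thms 6.1, 6.2] treated all reduced types and type $\mathsf{AIII_a}$. After division by the smallest one, called *fundamental*, the $\chi^l$-spherical functions are the polynomials of the zonal case with one label raised by $|l|$. A matrix-valued theory followed in [MS25]. Schlösser [Sch26] has since extended the theorem to the remaining types, to non-standard parameters, and to different parameters and characters on the two sides.

The proof in [Mee25] has three main stages. It identifies the Haar integral with Koornwinder's weight, using quantum Schur orthogonality and positivity at $q=1$. It computes the fundamental function in rank one, along a chain of coideal subalgebras related by shifts of the base point. It then transfers that formula to higher rank by a reduction to rank one pairs. We start from the same two inputs, the zonal case and the branching rule, and replace these stages by two observations.

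* It suffices to know that the fundamental function vanishes on $|l|$ parallel hypersurfaces. In the reduced types this holds because $K_i$ is tridiagonal on the eigenvectors of $B_i$. In type $\mathsf{AIII_a}$ it follows from a two-term recursion.
* Highest weights in two tensor products bound the relevant expansions from above and from below. These two bounds already characterize the polynomials.

From [Mee25] we keep the plan of comparing with the zonal weight, the two products of Section 4, and the use of Weyl group symmetry to pass from one long root to all of them. The tridiagonality goes back to Koornwinder [Koo93], and the relation behind it to Granovskii and Zhedanov [GZ93]. Lemma 3.1 is a multivariable form of Christoffel's classical argument [Sze75, §2.5].

In type $\mathsf{AIII_a}$, two labels printed in [Mee25] belong to a different pair of coideal subalgebras from the one named there. We therefore allow different parameters on the two sides, which covers both pairs (Remark 6.2).

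Sections 2 and 3 fix notation and state the results that we quote. Section 4 constructs the polynomials, Section 5 locates the zeros, and Section 6 proves the theorem. The appendix compares conventions in type $\mathsf{AIII_a}$.

## 2. Quantum groups and quantum symmetric pairs

### 2.1. Quantum groups

Let $\mathbb F$ be the algebraic closure of $\mathbb Q(q)$, with a fixed choice of rational powers of $q$. Let $\mathbf U$ be the quantum group over $\mathbb F$ of a simple Lie algebra $\mathfrak g$, in the conventions of [Lus93]. Thus
$$\Delta E_r=E_r\otimes1+K_r\otimes E_r,\qquad \Delta F_r=F_r\otimes K_r^{-1}+1\otimes F_r,$$
and $T_r=T''_{r,1}$ are the braid automorphisms. We write $\Delta u=u_{(1)}\otimes u_{(2)}$. The weight lattice $X$ has its usual order and fundamental weights $\omega_r$. The simple module of highest weight $\Lambda$ is $L(\Lambda)$.

The torus $H=\operatorname{Hom}(X,\mathbb F^\times)$ acts on all weight modules, and on $\mathbf U$ by Hopf automorphisms. It contains $K_\rho:\mu\mapsto q^{(\rho,\mu)}$, and the antipode satisfies $S^2(u)=K_\rho^{-2}uK_\rho^2$. Restriction of matrix coefficients to $H$ is an algebra homomorphism $\operatorname{Res}$ into $\mathbb F[X]$. A bar denotes the map $e^\mu\mapsto e^{-\mu}$.

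### 2.2. Hermitian quantum symmetric pairs

Let $(\mathbf I_\bullet,\tau)$ be a Satake diagram and $\Theta=-w_\bullet\tau$. The standard coideal subalgebra $\mathbf B=\mathbf B_{\mathbf c}$ is generated by the $E_r,F_r$ with $r\in\mathbf I_\bullet$, the $K_h$ with $\Theta h=h$, and
$$B_r=F_r+c_rT_{w_\bullet}(E_{\tau(r)})K_r^{-1}\qquad(r\notin\mathbf I_\bullet).$$
It satisfies $\Delta\mathbf B\subset\mathbf B\otimes\mathbf U$ [Kol14]. We consider two such algebras $\mathbf B$ and $\mathbf B'=\mathbf B_{\mathbf c'}$ in the following two cases. Conjugating both by one element of $H$ does not change any restriction below.

**Case (R).** The pair is Hermitian with restricted root system $\Sigma$ of type $\mathsf C_n$, and $\mathbf B'=\mathbf B$. The marked node $i$ is the one for which $\alpha_i$ is the long simple root of $\Sigma$. It is fixed by $\tau$ and has no neighbour in $\mathbf I_\bullet$. After conjugation by $H$ we may assume
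$$B_i=F_i+q_i^{-1}E_iK_i^{-1}.$$

**Case (A).** The pair has type $\mathsf{AIII_a}$. Here $\mathfrak g=\mathfrak{sl}_N$ with $N=2n+m-1$ and $m\ge2$. The marked nodes are $i=n$ and $j=\tau(i)=N-n$, and $\mathbf I_\bullet=\{i+1,\dots,j-1\}$. We take $c'_r=c_r=c_{\tau(r)}$ for $r\ne i,j$, and
$$\frac{c_i}{c_j'}=\frac{c_i'}{c_j}=(-1)^mq^{2\sigma},\qquad \frac{c_i'}{c_i}=\frac{c_j}{c_j'}=q^{\delta},\qquad \sigma,\delta\in\mathbb Q. \tag{2.1}$$
Thus $\delta=0$ means $\mathbf B'=\mathbf B$. Exchanging $\mathbf B$ and $\mathbf B'$ does not change $\sigma$.

In both cases let $\theta_1,\dots,\theta_n$ be the positive long roots of $\Sigma$ in the standard order, and put $x_s=e^{\theta_s}$. In (R) we have $\theta_n=\alpha_i$. In (A) we have $\theta_s=\varepsilon_s-\varepsilon_{N+1-s}$.

We identify a partition $\lambda$ having at most $n$ parts with the weight $\sum_s\lambda_s\theta_s$. These weights form $P^+(2\Sigma)$, and the order of $X$ restricts to the dominance order on them. The restricted Weyl group $W$ permutes and inverts the $x_s$. We put $A=\mathbb F[x_1^{\pm1},\dots,x_n^{\pm1}]$.

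### 2.3. Integrable characters

Let $\chi$ be a character of $\mathbf B$. A *$\chi$-vector* is a vector $v$ with $yv=\chi(y)v$ for all $y\in\mathbf B$. A *$\chi$-covector* is a linear form $f$ with $f\circ y=\chi(y)f$ for all $y\in\mathbf B$.

We quote the branching rule from [Mee26, Thm 4.11, Cor. 4.19], which reduces it to the classical rule of [Sch84]. See Appendix A.2 for fractional exponents in (2.1).

**Theorem 2.1.** *The characters of $\mathbf B$ that occur in finite-dimensional weight modules form a family $\chi^l$, $l\in\mathbb Z$, with $\chi^0=\epsilon$. Put $b=l\omega_i$ if $l\ge0$ and $b=|l|\omega_{\tau(i)}$ if $l\le0$. Then $L(\Lambda)$ has a nonzero $\chi^l$-vector, or a nonzero $\chi^l$-covector, exactly when $\Lambda\in b+P^+(2\Sigma)$. Both are then unique up to a scalar and have a nonzero component of weight $\Lambda$.*

The integer $l$ is the label of the classical limit of the character. In (A) it is given by $\chi^l(K_iK_j^{-1})=q^l$. In (R) it is given by
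$$\chi^l(B_i)=[l]_{q_i}.$$
Indeed, the eigenvalues of $B_i$ are quantum integers [Koo93]. At $q=1$ the element $B_i$ becomes the coroot of a long noncompact root, on which the generating character has value $\pm1$.

We fix $l$ and write $\chi$ for the character $\chi^l$ of either $\mathbf B$ or $\mathbf B'$. In both cases
$$b-w_0b=|l|(\theta_1+\dots+\theta_n). \tag{2.2}$$

## 3. Orthogonal polynomials and spherical functions

### 3.1. Macdonald–Koornwinder polynomials

Koornwinder's polynomials $P_\lambda\in A^W$ depend rationally on parameters $a_1,\dots,a_4,t,Q$ [Koo92]. Each is the orbit sum of $x^\lambda$ plus lower orbit sums. For real parameters with $|a_r|<1$ and $0<t,Q<1$, they are orthogonal on the unit torus for the weight
$$\prod_{s}\frac{(x_s^{\pm2};Q)_\infty}{\prod_{r=1}^4(a_rx_s^{\pm1};Q)_\infty}\ \prod_{s<s'}\frac{(x_s^{\pm1}x_{s'}^{\pm1};Q)_\infty}{(tx_s^{\pm1}x_{s'}^{\pm1};Q)_\infty}. \tag{3.1}$$
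Each $\pm$ indicates a product over both signs.

For a label $k\in\mathbb Q^5$, let $P^k_\lambda$ be the specialization
$$Q=q_i^2,\qquad (a_1,a_2,a_3,a_4,t)=(Q^{k_1},-Q^{k_2},Q^{k_3+1/2},-Q^{k_4+1/2},Q^{k_5}).$$
All our labels satisfy $k_1+k_3\ge0$, $k_2+k_4\ge0$ and $k_5>0$. For real $0<q<1$, no product of two of the $a_r$ then lies in $[1,\infty)$. In this range the polynomials have no poles and are orthogonal for a positive measure, with nonzero norms [Sto00]. Let $I_k(g)$ be the coefficient of $P_0^k=1$ in $g\in A^W$. It follows that
$$I_k(P^k_\lambda P^k_\mu)=0\iff\lambda\ne\mu. \tag{3.2}$$

Choose $d\in\{a_2,a_4\}$. Let $k^+$ arise from $k$ by adding $|l|$ to the corresponding entry, and put
$$w=\prod_{s=1}^n(dx_s;Q)_{|l|}\,(d/x_s;Q)_{|l|}.$$

**Lemma 3.1.** *Suppose that*
$$R\in P^k_\lambda+\operatorname{span}\{P^k_\mu:\mu<\lambda\}\qquad\text{and}\qquad wR\in\operatorname{span}\{P^k_\nu:\nu\ge\lambda\}.$$
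*Then $R=P^{k^+}_\lambda$.*

*Proof.* Multiplying (3.1) by $w$ replaces $d$ by $dQ^{|l|}$. Hence $I_k(wg)=I_k(w)I_{k^+}(g)$ for $g\in A^W$, first for small parameters and then by rationality. Here $I_k(w)\neq0$, since the form (3.2) is nondegenerate.

For $\mu<\lambda$, the polynomial $P^{k^+}_\mu$ is a combination of the $P^k_\kappa$ with $\kappa\le\mu$. So $I_k(wRP_\mu^{k^+})=0$, and therefore $I_{k^+}(RP^{k^+}_\mu)=0$. By (3.2) for $k^+$, no lower term occurs in the expansion of $R$ in the basis $P^{k^+}_\mu$. ∎

### 3.2. Spherical functions of type $\chi$

A matrix coefficient $\varphi$ is *$\chi$-spherical* for $(\mathbf B',\mathbf B)$ if
$$\varphi(K_\rho y'K_\rho^{-1}\,u\,y)=\chi(y')\varphi(u)\chi(y)\qquad(y'\in\mathbf B',\ u\in\mathbf U,\ y\in\mathbf B).$$
It is *zonal* if $\chi=\epsilon$. By Theorem 2.1 and the Peter–Weyl decomposition, the $\chi$-spherical functions have the basis
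$$\varphi_\lambda(u)=f(K_\rho^{-1}uv),\qquad\lambda\in P^+(2\Sigma).$$
Here $v\in L(b+\lambda)$ is a $\chi$-vector for $\mathbf B$ and $f$ is a $\chi$-covector for $\mathbf B'$. We normalize so that
$$\Phi_\lambda:=\operatorname{Res}\varphi_\lambda=e^{b+\lambda}+\text{lower terms}.$$
A $\chi$-spherical matrix coefficient of a module $M$ involves only those $\varphi_\lambda$ for which $L(b+\lambda)$ occurs in $M$. The *fundamental* function is $\varphi_0$. For $l=0$ we write $\psi_\lambda$ in place of $\varphi_\lambda$.

**Theorem 3.2** (the zonal case). *We have $\operatorname{Res}\psi_\lambda=P^k_\lambda$, where*
$$k=(k_\ell,k_\ell,0,0,k_{\mathrm m})\ \text{ in (R)},\qquad k=\Big(\tfrac{m-\delta}2,\ \sigma+\tfrac12,\ \tfrac{m+\delta-1}2,\ -\sigma,\ 1\Big)\ \text{ in (A)}.$$
*Here $k_\ell=\frac12$ and $k_{\mathrm m}$ are half the multiplicities of the long and the short restricted roots.*

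Case (R) is [Let04, Thm 8.2] together with [Let03, Cor. 5.4]. Letzter uses left coideals. The Chevalley involution turns them into right coideals and inverts the $x_s$, which does not affect $A^W$. Case (A) is [NDS97, Thm 3.4], translated in Appendix A.1. That paper is an announcement, and [Sch26] contains a proof of the zonal case.

From now on $k$ is this label. We take $d=a_4$, except in case (A) with $l<0$, where we take $d=a_2$.

## 4. Constructing the polynomials

**Lemma 4.1.** *We have $\Phi_\lambda=R_\lambda\Phi_0$ with $R_\lambda\in P^k_\lambda+\operatorname{span}\{P^k_\mu:\mu<\lambda\}$.*

*Proof.* For $y\in\mathbf B$ the coideal property gives
$$(\psi_\lambda\varphi_0)(uy)=\psi_\lambda(u_{(1)})\,\epsilon(y_{(1)})\,\varphi_0(u_{(2)}y_{(2)})=\chi(y)(\psi_\lambda\varphi_0)(u),$$
and likewise on the left. So $\psi_\lambda\varphi_0$ is a $\chi$-spherical matrix coefficient of $L(\lambda)\otimes L(b)$. Comparing leading terms gives
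$$P^k_\lambda\Phi_0\in\Phi_\lambda+\operatorname{span}\{\Phi_\mu:\mu<\lambda\}.$$
The claim follows by induction on $\lambda$. ∎

The $R_\lambda$ are the polynomials called $P^l_\lambda$ in [Mee25].

Let $\varphi'$ be the fundamental function for the exchanged pair $(\mathbf B,\mathbf B')$, and put $\Phi'=\operatorname{Res}\varphi'$. If $\mathbf B'=\mathbf B$, then $\varphi'=\varphi_0$.

**Lemma 4.2.** *We have $\Phi_\lambda\overline{\Phi'}\in\operatorname{span}\{P^k_\nu:\lambda\le\nu\le\lambda+(|l|,\dots,|l|)\}$.*

*Proof.* The polynomial $\Phi_\lambda\overline{\Phi'}$ is the restriction of
$$\Xi(u)=\varphi_\lambda(u_{(1)})\,\varphi'\big(K_\rho S(u_{(2)})K_\rho^{-1}\big).$$
We check that $\Xi$ is zonal. In each of the next two formulas, $\varphi_\lambda$ releases a scalar $\chi(y_{(1)})$ and $\varphi'$ absorbs it. For $y\in\mathbf B$,
$$\Xi(uy)=\varphi_\lambda(u_{(1)})\,\varphi'\big(K_\rho\, y_{(1)}S(y_{(2)})\,S(u_{(2)})K_\rho^{-1}\big)=\epsilon(y)\Xi(u).$$
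For $y\in\mathbf B'$,
$$\Xi(K_\rho yK_\rho^{-1}u)=\varphi_\lambda(u_{(1)})\,\varphi'\big(K_\rho S(u_{(2)})K_\rho\, S(y_{(2)})K_\rho^{-2}y_{(1)}\big)=\epsilon(y)\Xi(u),$$
because $S(y_{(2)})K_\rho^{-2}y_{(1)}=S(y_{(2)})S^2(y_{(1)})K_\rho^{-2}=\epsilon(y)K_\rho^{-2}$.

Now $\Xi$ is a matrix coefficient of $L(b+\lambda)\otimes L(b)^*$. If $L(\nu)$ occurs in this module, then $\nu\le\lambda+b-w_0b$. In that case $L(b+\lambda)$ also occurs in $L(\nu)\otimes L(b)$, so $\lambda\le\nu$. Conclude by (2.2) and Theorem 3.2. ∎

## 5. Zeros of the fundamental spherical function

**Proposition 5.1.** *Both $\Phi_0$ and $\Phi'$ are divisible in $\mathbb F[X]$ by $(d/x_n;Q)_{|l|}$.*

Exchanging $\mathbf B$ and $\mathbf B'$ does not change $d$, so it suffices to treat $\Phi_0$. We may assume $l\ne0$. Write $\Phi_0(z)=f(K_\rho^{-1}zv)$ for $z\in H$, with $v\in L(b)$.

### 5.1. Proof in the reduced case

In this subsection we drop the index $i$ from $B_i,E_i,F_i,K_i,q_i$. Then $d=-q$. Expanding $B=F+q^{-1}EK^{-1}$ gives
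$$B^2K-(q^2+q^{-2})BKB+KB^2=(q^2-q^{-2})(q^{-1}EF-qFE)=[2]^2K-\Omega,$$
where
$$\Omega=(q^2-q^{-2})\Big((q-q^{-1})FE+\frac{qK+q^{-1}K^{-1}}{q-q^{-1}}\Big).$$
This is a multiple of the Casimir element, so it commutes with $B$.

Let $M_p\subset L(b)$ be the eigenspace of $B$ for the eigenvalue $[p]$, $p\in\mathbb Z$. We have $[p+2]+[p-2]=(q^2+q^{-2})[p]$ and $[p+2][p-2]=[p]^2-[2]^2$. So for $u\in M_p$ the relation reads
$$(B-[p+2])(B-[p-2])Ku=-\Omega u\in M_p.$$
Hence
$$KM_p\subset M_{p-2}+M_p+M_{p+2}. \tag{5.1}$$

Let $0\le r<|l|$, and let $z\in H$ satisfy $x_n(z)=dQ^r=-q^{2r+1}$. Then $K_\rho^{-1}z=K^rz'$ with $x_n(z')=-1$. The element $z'$ anticommutes with $B$, so it moves $v\in M_l$ into $M_{-l}$.

By (5.1), the vector $K^rz'v$ lies in the sum of the $M_p$ with $|p+l|\le2r$. This range excludes $p=l$, and $f$ vanishes on $M_p$ for $p\ne l$. Thus $\Phi_0(z)=0$. The polynomials $x_n-dQ^r$ are squarefree and pairwise coprime in $\mathbb F[X]$, so their product divides $\Phi_0$. ∎

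### 5.2. Proof in type $\mathsf{AIII_a}$

The diagram automorphism $\tau$ fixes each $x_s$ and replaces $(l,\sigma)$ by $(-l,-\sigma)$. So we may assume $l>0$. Then $b=l\omega_n$ and
$$d=-q^{1-2\sigma}=-(-1)^mq\,c_j'/c_i.$$

Write the weights of $L(b)$ as $N$-tuples of *nonnegative* integers with sum $nl$. Both $v$ and $f$ are eigenvectors of the $K_h$ with $\Theta h=h$, and both have a component of weight $b$. Their weights therefore lie in $b+\sum_s\mathbb Z\theta_s$, so they have the form
$$\mu=(l-r_1,\dots,l-r_n,0,\dots,0,r_n,\dots,r_1),\qquad0\le r_s\le l.$$
The zeros occupy the positions $i+1,\dots,j$. Since no entry can become negative, the weight components $v_\mu$ and the covector $f$ satisfy
$$E_pv_\mu=0\quad(i\le p<j),\qquad F_jv_\mu=0,\qquad f\circ E_p=0\quad(i<p<j). \tag{5.2}$$

With $[y,y']=yy'-q^{-1}y'y$, the definition of the braid automorphisms gives
$$T_{w_\bullet}(E_j)=[E_{i+1},[\dots,[E_{j-1},E_j]\dots]],\qquad T_{w_\bullet}(E_i)=[E_{j-1},[\dots,[E_{i+1},E_i]\dots]].$$
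By (5.2), only one monomial survives in each of the following:
$$T_{w_\bullet}(E_j)v_\mu=E_{i+1}\cdots E_jv_\mu,\qquad f\circ T_{w_\bullet}(E_i)=(-q)^{2-m}f\circ E_i\cdots E_{j-1}.$$

Fix $\mu$ with $r:=r_n<l$. Put $\nu=\mu-\theta_n$ and $\zeta=f(E_i\cdots E_jv_\nu)$. We compute $\zeta$ in two ways.

The component of weight $\mu-\alpha_i$ in $B_iv=\chi(B_i)v$ is zero. Apply $f\circ E_i$ to it and use $E_iF_iv_\mu=[l-r]v_\mu$. This gives
$$[l-r]\,f(v_\mu)=-c_i\,q^{r+1-l}\,\zeta.$$
Next, let $B'_j$ be the generator of $\mathbf B'$ at the node $j$. Then $f(B_j'E_jv_\nu)=\chi(B_j')f(E_jv_\nu)=0$, because $\nu+\alpha_j$ is not a weight of $f$. Using $F_jE_jv_\nu=[r+1]v_\nu$, we get
$$[r+1]\,f(v_\nu)=-c'_j\,q^{r-1}(-q)^{2-m}\,\zeta.$$

Keep $r_1,\dots,r_{n-1}$ fixed, and let $\gamma_r=q^{-(\rho,\mu)}f(v_\mu)$ be the coefficient of $e^\mu$ in $\Phi_0$. Since $(\rho,\theta_n)=m$, eliminating $\zeta$ gives
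$$[r+1]\,\gamma_{r+1}=-d\,q^{l-1}[l-r]\,\gamma_r.$$
By the $q$-binomial theorem,
$$\sum_{r=0}^l\gamma_rx_n^{-r}=\gamma_0\sum_{r=0}^lq^{r(l-1)}{l\brack r}(-d/x_n)^r=\gamma_0\,(d/x_n;q^2)_l.$$
Summing over $r_1,\dots,r_{n-1}$ proves the proposition. ∎

## 6. Identification with Macdonald–Koornwinder polynomials

**Theorem 6.1.** *For every $l\in\mathbb Z$ and every $\lambda\in P^+(2\Sigma)$,*
$$\operatorname{Res}\varphi_\lambda=P^{k^+}_\lambda\cdot\operatorname{Res}\varphi_0.$$
*The base is $q_i^2$, and the label is*
$$k^+=\begin{cases}(k_\ell,\ k_\ell,\ 0,\ |l|,\ k_{\mathrm m})&\text{in case (R)},\\[2pt]
\big(\frac{m-\delta}2,\ \sigma+\frac12,\ \frac{m+\delta-1}2,\ -\sigma+l,\ 1\big)&\text{in case (A) with }l\ge0,\\[2pt]
\big(\frac{m-\delta}2,\ \sigma+\frac12-l,\ \frac{m+\delta-1}2,\ -\sigma,\ 1\big)&\text{in case (A) with }l\le0.\end{cases}$$

*Proof.* Put $g=\Phi_0\overline{\Phi'}\neq0$. By Lemma 4.2 with $\lambda=0$, it lies in $A^W$, and its exponents in each variable lie between $-|l|$ and $|l|$.

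By Proposition 5.1, $g$ is divisible by $(dx_n;Q)_{|l|}(d/x_n;Q)_{|l|}$ in $\mathbb F[X]$. The same holds in $A$, because $\mathbb F[X]$ is free over $A$ on a basis containing $1$. By symmetry we may replace $x_n$ by any $x_s$. These $n$ factors are pairwise coprime, so $w$ divides $g$. In each variable $w$ already attains both exponents $\pm|l|$. Hence $g$ is a nonzero scalar multiple of $w$.

It follows that $wR_\lambda$ is a scalar multiple of $gR_\lambda=\Phi_\lambda\overline{\Phi'}$. Lemmas 4.1 and 4.2 now give the two hypotheses of Lemma 3.1, so $R_\lambda=P^{k^+}_\lambda$. ∎

**Remark 6.2.** Case (R) is [Mee25, Thm 6.1]. Case (A) with $\delta=m-1$ has $(k_1,k_3)=(\frac12,m-1)$, and gives exactly the labels of [Mee25, Thm 6.2]. This value of $\delta$ corresponds to using the same coideal of [NDS97] on both sides.

The pair named in [Mee25, Thm 6.2] has $\mathbf B'=\mathbf B$, that is, $\delta=0$. For this pair the two labels must read $(k_1,k_3)=(\frac m2,\frac{m-1}2)$. The discrepancy is already present for $l=0$, and Appendix A.3 confirms it by a direct computation.

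## Appendix A. The parameters in type $\mathsf{AIII_a}$

This appendix only matches the quoted results with the conventions of Section 2.

### A.1. Translation of the zonal case

For a parameter $\xi$, the coideal $\mathfrak k^\xi$ of [NDS97] is spanned by the entries of $L^+J^\xi-J^\xi L^-$, where
$$J^\xi=\sum_{s\le n}\big((1-q^{2\xi})e_{ss}-q^\xi e_{s,N+1-s}-q^\xi e_{N+1-s,s}\big)+\sum_{n<s\le N-n}e_{ss}.$$
Theorem 3.4 there concerns the matrix coefficients of a $\mathfrak k^\xi$-fixed vector $v$ and a $\mathfrak k^\eta$-fixed covector $f$. It identifies their restrictions with the $P_\lambda$ for $Q=t=q^2$ and
$$(a_1,a_2,a_3,a_4)=\big(q^{1+\xi-\eta},\,-q^{1+\xi+\eta},\,q^{2m-1-\xi+\eta},\,-q^{1-\xi-\eta}\big). \tag{A.1}$$

The triangular matrices $L^\pm$ have the entries [Nou96]
$$L^\pm_{rr}=q^{\pm\varepsilon_r},\qquad L^+_{r,r+1}=(q-q^{-1})q^{\varepsilon_r}F_r,\qquad L^-_{sr}=-(q-q^{-1})E_{r,s}\,q^{-\varepsilon_r}\quad(r<s),$$
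where $E_{r,r+1}=E_r$ and $E_{r,s+1}=E_{r,s}E_s-qE_sE_{r,s}$.

The middle block and the antidiagonal of $L^+J^\xi-J^\xi L^-$ show that $v$ and $f$ are killed by the $E_r,F_r$ with $r\in\mathbf I_\bullet$ and have weights in $\sum_s\mathbb Z\theta_s$. Up to scalars, further entries are
$$q^{\varepsilon_i}F_i-q^{\xi}E_{i+1,j+1}\,q^{-\varepsilon_{i+1}},\qquad q^{\varepsilon_j}F_j-q^{-\xi}E_{i,j}\,q^{-\varepsilon_i},\qquad q^{\varepsilon_r}F_r+E_{\tau(r)}q^{-\varepsilon_{\tau(r)}},$$
the last for $r<i$ or $r>j$.

Expand the commutators as in Section 5.2. On $v$, the elements $E_{i+1,j+1}$ and $E_{i,j}$ act as $T_{w_\bullet}(E_j)$ and $(-q)^{m-2}T_{w_\bullet}(E_i)$. On $f$, they act as $q^{2m-4}T_{w_\bullet}(E_j)$ and $(-q)^{m-2}T_{w_\bullet}(E_i)$.

After moving the Cartan factors, we find that $v$ is invariant under $\mathbf B_{\mathbf c}$ and $f$ under $K_\rho\mathbf B_{\mathbf c'}K_\rho^{-1}$, where
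$$c_i=-q^\xi,\quad c_j=(-1)^{m+1}q^{m-1-\xi},\quad c_i'=-q^{m-1+\eta},\quad c_j'=(-1)^{m+1}q^{-\eta},$$
and all other parameters equal $1$. This is (2.1) with
$$2\sigma=\xi+\eta,\qquad\delta=m-1-\xi+\eta.$$
With these values (A.1) is the label of Theorem 3.2. Every pair satisfying (2.1) is $H$-conjugate to one of these pairs.

### A.2. Fractional exponents

In [Mee26] the parameters lie in $\mathbb Q(q)$. In case (A), Theorem 2.1 extends to all rational exponents as follows.

The assertions on uniqueness and on the component of weight $\Lambda$ use only that $L(\Lambda)$ and its dual are generated over $\mathbf B$ by their vectors of weight $\Lambda$. This holds for all nonzero parameters. The values $\chi(K_h)$ then force $\Lambda\in b+\sum_s\mathbb Z\theta_s$, and dominance gives $\Lambda\in b+P^+(2\Sigma)$. Finally, the existence of a nonzero $\chi$-vector or $\chi$-covector is a Zariski closed condition on $c_i/c_j$. It holds for infinitely many values, hence for all.

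### A.3. A check in $\mathfrak{sl}_3$

Let $n=1$ and $m=2$, and let all $c_r$ and $c_r'$ equal $1$, so that $\sigma=\delta=0$. Let $v_0$ be a highest weight vector of the adjoint module. Put $h_1=F_1F_2v_0$, $h_2=F_2F_1v_0$ and $v_1=F_1F_2h_1$. The invariant vector and covector are given by
$$v=v_0-\frac{h_1+h_2}{[2]+1}+q^{-1}v_1,\qquad f(v_0)=1,\quad f(h_1)=f(h_2)=-q^{-2},\quad f(v_1)=q^{-3}.$$
Hence
$$\operatorname{Res}\psi_{(1)}=x+x^{-1}+\frac{2}{[2]+1}.$$
This is $P^k_{(1)}$ for $(k_1,k_3)=(1,\frac12)$, as Theorem 3.2 states. The labels $(k_1,k_3)=(\frac12,1)$ would instead give the constant term $[2]/[3]$.
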